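\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\diag}{diag}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exem}[lem]{Example}
\newtheorem{exems}[lem]{Examples}

\begin{document}

\title[Automorphism groups of locally matrix algebras]{The normal subgroups of the automorphism group of a locally matrix algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes proved that the outer automorphism group of the hyperfinite II$_1$ factor is simple. We settle the corresponding problem for unital locally matrix algebras of countably infinite dimension over an arbitrary field $K$, by determining all the normal subgroups of their automorphism groups. The outer automorphism group is never simple, and the only obstructions are a determinant and innerness in the rank completion. It follows that the group of outer $K$-automorphisms of von Neumann's continuous factor over $K$ is uniformly simple.
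\end{abstract}

\maketitle

\section{Introduction}

Locally matrix algebras go back to K\"othe \cite{Koethe} and Kurosh \cite{Kurosh}. The unital ones of countably infinite dimension over a field $K$ are the infinite tensor products of full matrix algebras. Like their analytic counterparts, the UHF algebras of Glimm \cite{Glimm}, they are classified by a Steinitz number. Each such algebra $A$ carries a normalized rank function, and its completion $\ol A$ in the rank metric is a simple, regular, self-injective ring. By a theorem of von Neumann \cite{Halperin}, this completion depends only on $K$; see \cite{AC} for a more general uniqueness theorem. It is called the continuous factor over $K$, and it plays the role of the hyperfinite II$_1$ factor among regular rings.

Every automorphism of $A$ is locally inner, but there are many outer ones. Bezushchak \cite{Bez} described them in terms of infinite products of inner automorphisms, and showed that $\Out(A)$ has cardinality $|K|^{\aleph_0}$. For finite $K$, Carderi and Thom \cite{CT} proved that the group of inner automorphisms of $\ol A$ is topologically simple. On the analytic side, Elliott and R{\o}rdam \cite{ER} obtained topological simplicity for the approximately inner automorphisms of a class of simple C*-algebras. Connes \cite{Connes} deduced from his classification of automorphisms that the outer automorphism group of the hyperfinite II$_1$ factor is simple as an abstract group.

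These results raise the question of whether $\Out(A)$ is simple and, more generally, the problem of finding the normal subgroups of $\Aut(A)$. We know neither a printed formulation of this problem nor an earlier answer to it. Connes' argument rests on Hilbert space methods, which are not available over a general field.

In this paper we solve the problem for every $A$ and every $K$ (Theorem \ref{thm:main}). There is a chain of normal subgroups
$$1<I<R<G=\Aut(A),$$
where $I$ consists of the inner automorphisms and $R$ of those which become inner in $\ol A$. The nontrivial normal subgroups of $G$ are precisely the preimages of subgroups under three explicit determinant maps, defined on $I$, $R$ and $G$. In particular $\Out(A)$ is never simple. In contrast, we show that $G/R\cong\Out(\ol A)$ is simple, with a bound on normal generation that is independent of the field and of the generating element (Theorem \ref{thm:factor}).

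The article is arranged in the following way. Section \ref{sec:prelim} fixes notation and introduces the determinant of an automorphism. In Section \ref{sec:equiv} we characterize the elements of $R$ by their action on centralizers of matrix subalgebras. Section \ref{sec:main} states the main theorem and reduces it to two propositions on infinite tensor products of inner automorphisms. These are proved in Section \ref{sec:proofs}. Section \ref{sec:factor} deals with the continuous factor.

\section{Preliminaries}\label{sec:prelim}

Throughout, $K$ is a field, algebras are unital, subalgebras contain the unit, and automorphisms of algebras are $K$-linear. A \emph{matrix algebra} is an algebra isomorphic to some $M_d(K)$, and $d$ is its \emph{size}. We write $S^\times$ for the group of units of a ring $S$, and we put $\Ad(u)(x)=uxu^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

We fix an algebra
$$A=\bigcup_{n\ge0}A_n,\qquad K=A_0\subsetneq A_1\subsetneq\cdots,\qquad A_n\cong M_{d_n}(K).$$
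Its isomorphism class is determined by the Steinitz number $\prod_p p^{e_p}$, the least common multiple of the $d_n$, where $0\le e_p\le\infty$. Set
$$\Pi=\{p : 0<e_p<\infty\},\qquad q_p=p^{e_p}\quad(p\in\Pi).$$
Since only the Steinitz number matters, we may and do choose the chain so that
\begin{equation}\label{eq:clean}
p\in\Pi\ \text{ and }\ p\mid d_n\quad\Longrightarrow\quad q_p\mid d_n .
\end{equation}

Let $A_n^c$ be the centralizer of $A_n$ in $A$. Then $A=A_n\otimes A_n^c$, and the centralizer of $A_n^c$ is $A_n$. For $n\le m$, the algebra $A(n,m)=A_n^c\cap A_m$ is a matrix algebra of size $d_m/d_n$. We denote by $SL(n,m)$ its group of elements of determinant $1$. An embedding of a matrix algebra of size $d$ in one of size $dk$ raises determinants to the power $k$. Hence $SL(n',m')\subseteq SL(n,m)$ whenever $n\le n'\le m'\le m$. The commutator subgroup of $(A_n^c)^\times$ is
$$E_n=\bigcup_{m\ge n}SL(n,m).$$

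Let $G=\Aut(A)$, and let $I$ be its subgroup of inner automorphisms. By the Skolem--Noether Theorem, for each $\alpha\in G$ and each $n$ there is $u\in A^\times$ such that $\alpha$ and $\Ad(u)$ agree on $A_n$. We say that $u$ \emph{implements} $\alpha$ on $A_n$. It is unique up to right multiplication by a unit of $A_n^c$.

For $x\in A_n$ put $\rk(x)=\rank(x)/d_n$. This is the only pseudo-rank function on $A$, and it restricts to the normalized rank on every matrix subalgebra. Let $\ol A$ be the completion of $A$ in the metric $\rk(x-y)$. We will use the following standard facts.
\begin{enumerate}
\item The ring $\ol A$ is simple, regular and self-injective \cite[Theorems 19.7 and 19.14]{Goodearl}.
\item It satisfies the comparability axiom \cite[Corollary 9.16]{Goodearl}, so idempotents of the same rank are equivalent.
\item Its rank function is unique \cite[Corollary 16.15]{Goodearl}, so its automorphisms are isometries.
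\end{enumerate}
Each $\alpha\in G$ extends by continuity to an automorphism $\ol\alpha$ of $\ol A$. As $\rk(u^{-1}-v^{-1})=\rk(u-v)$ for units $u,v$, a Cauchy sequence of units converges to a unit.

\begin{lem}\label{lem:approx}
Let $F$ be a matrix subalgebra of $A$, let $t\in\ol A^\times$ commute with $F$, and let $\varepsilon>0$. Then there is $t_0\in A^\times$, commuting with $F$, such that $\rk(t-t_0)<\varepsilon$.
\end{lem}

\begin{proof}
Let $(e_{ij})_{i,j\le d}$ be matrix units for $F$, and choose $a\in A$ with $\rk(t-a)<\varepsilon/(2d)$. The element $b=\sum_i e_{i1}ae_{1i}$ commutes with $F$. Since $t=\sum_ie_{i1}te_{1i}$, we have $\rk(t-b)<\varepsilon/2$, and so $\rk(b)>1-\varepsilon/2$. For large $m$, the element $b$ lies in the centralizer of $F$ in $A_m$. This is a matrix algebra, so it has a unit $t_0$ with $\rk(b-t_0)=1-\rk(b)$.
\end{proof}

\begin{defi}
An automorphism $\alpha\in G$ is \emph{rank-inner} if $\ol\alpha$ is inner. The rank-inner automorphisms form a normal subgroup $R$ of $G$ containing $I$.
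\end{defi}

\begin{defi}
Let $m_0<m_1<\cdots$ and let $g_k\in A(m_k,m_{k+1})^\times$. For $x\in A$, the element $\Ad(g_0\cdots g_l)(x)$ does not depend on $l$ once $l$ is large. The resulting automorphism of $A$ is denoted by $\bigotimes_k\Ad(g_k)$ and is called a \emph{product}. The algebras $A(m_k,m_{k+1})$ are its \emph{blocks}. The product is \emph{special} if $g_k\in SL(m_k,m_{k+1})$ for all $k$, and it is \emph{summable} if $\sum_k\rk(g_k-1)<\infty$.
\end{defi}

For fixed blocks, $(g_k)_k\mapsto\bigotimes_k\Ad(g_k)$ is a group homomorphism. A summable product is rank-inner, since it is the restriction of $\Ad(w)$ for $w=\lim_l g_0\cdots g_l$.

We now define the determinant of an automorphism. Let $p\in\Pi$ and $u\in A^\times$. Choose $m$ with $u\in A_m$ and $q_p\mid d_m$, and an integer $t$ with $t\,d_m/q_p\equiv1\pmod{q_p}$. Let $D_p(u)$ be the class of $\det_{A_m}(u)^t$ in $K^\times/(K^\times)^{q_p}$. This class is independent of $m$ and $t$, and $D_p$ is a homomorphism.

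Suppose that $u\in A(n,m)^\times$ has determinant $\lambda$ in $A(n,m)$, so that $\det_{A_m}(u)=\lambda^{d_n}$. It follows from \eqref{eq:clean} that
\begin{equation}\label{eq:Dp}
D_p(u)=\begin{cases}1&\text{if }p\nmid d_m/d_n,\\ \text{the class of }\lambda^{t'}&\text{if }p\mid d_m/d_n,\end{cases}
\end{equation}
where $t'$ is prime to $p$ and depends only on $p$, $n$ and $m$. In the second case $p\nmid d_n$, and $q_p$ is the exact power of $p$ dividing $d_m/d_n$.

Set
$$\Delta=\prod_{p\in\Pi}K^\times/(K^\times)^{q_p}.$$
For $\alpha\in G$ define $\Det(\alpha)=(D_p(u_p))_{p\in\Pi}\in\Delta$, where $u_p$ implements $\alpha$ on some $A_n$ with $q_p\mid d_n$.

\begin{lem}\label{lem:Det}
The map $\Det\colon G\to\Delta$ is a well-defined homomorphism. It is trivial on special products, and $\Det(R)=\Delta$.
\end{lem}

\begin{proof}
If $q_p\mid d_n$, then $D_p$ is trivial on $(A_n^c)^\times$ by \eqref{eq:Dp}. So $\Det$ is well defined. If $v$ implements $\beta$ on $A_n$ and $u$ implements $\alpha$ on some $A_m$ containing $\beta(A_n)$, then $uv$ implements $\alpha\beta$ on $A_n$. So $\Det$ is a homomorphism. The assertion on special products is clear.

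Let $(\xi_p)\in\Delta$. Choose $0=m_0<m_1<\cdots$ so that the $k$-th block has size at least $2^k$. Each $p\in\Pi$ divides the size of exactly one block. By \eqref{eq:Dp} and the Chinese Remainder Theorem, the $k$-th block contains an element $g_k=\diag(\lambda_k,1,\dots,1)$ with $D_p(g_k)=\xi_p$ for all $p\in\Pi$ dividing its size. The product $\bigotimes_k\Ad(g_k)$ is summable and has determinant $(\xi_p)$.
\end{proof}

\section{Equivalent forms of rank-innerness}\label{sec:equiv}

In this section we recognize the elements of $I$ and of $R$ by means of the non-increasing sequence
$$\delta_n(\alpha)=\sup\{\rk(\alpha(x)-x): x\in A_n^c\}.$$
The result for $R$ is an analogue of Connes' theorem that centrally trivial automorphisms of the hyperfinite II$_1$ factor are inner \cite{Connes}.

\begin{lem}\label{lem:inner}
An automorphism $\alpha\in G$ is inner if and only if $\delta_n(\alpha)=0$ for some $n$.
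\end{lem}

\begin{proof}
If $u\in A_n^\times$, then $\delta_n(\Ad(u))=0$. Conversely, if $\alpha$ fixes $A_n^c$ pointwise, then it preserves $A_n$, so it is implemented on $A_n$ by some $u\in A_n^\times$. Then $\alpha=\Ad(u)$ on $A_n\otimes A_n^c=A$.
\end{proof}

The next lemma is a version of an observation of Flanders \cite{Flanders} on spaces of matrices of bounded rank. Its proof needs no hypothesis on the size of $K$.

\begin{lem}\label{lem:compress}
Let $\mathcal S$ be a linear subspace of $A$ whose elements have rank at most $r$. Then there are idempotents $e,f\in\ol A$ such that
$$f\mathcal Se=0,\qquad \rk(1-e)\le3r,\qquad\rk(1-f)\le3r.$$
\end{lem}

\begin{proof}
We construct idempotents $1=e_0\ge e_1\ge\cdots$ and $1=f_0\ge f_1\ge\cdots$ in $A$. Given $e_k$ and $f_k$, let $r_k$ be the supremum of $\rk$ on $f_k\mathcal Se_k$, and take $X\in f_k\mathcal Se_k$ with $\rk(X)\ge\frac23r_k$. Working in a matrix subalgebra, choose idempotents $e_{k+1}\le e_k$ and $f_{k+1}\le f_k$ with
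$$Xe_{k+1}=0=f_{k+1}X,\qquad\rk(e_k-e_{k+1})=\rk(f_k-f_{k+1})=\rk(X).$$

Let $Y\in f_k\mathcal Se_k$, and put $s=\rk(f_{k+1}Ye_{k+1})$. Since $f_{k+1}X=0$, the row $(X\ \ Y)$ has normalized rank at least $\rk(X)+s$. Since $Xe_{k+1}=0$, so does the column with entries $X,Y$. Frobenius' rank inequality, applied to the factorization
$$X+Y=\begin{pmatrix}1&1\end{pmatrix}\begin{pmatrix}X&0\\0&Y\end{pmatrix}\begin{pmatrix}1\\1\end{pmatrix},$$
gives
$$\rk(X+Y)\ge2(\rk(X)+s)-\rk(X)-\rk(Y).$$
Thus $2s\le2r_k-\rk(X)$, and hence $r_{k+1}\le\frac23r_k$.

It follows that $\sum_kr_k\le3r$. Therefore $(e_k)$ and $(f_k)$ converge to idempotents $e$ and $f$ satisfying the required rank estimates. Finally $f\mathcal Se=0$, because $r_k\to0$.
\end{proof}

We also need the linear case of Kharchenko's theorem on identities with automorphisms \cite{Kharchenko}. For simple rings it has a short proof, which we include.

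\begin{lem}\label{lem:identity}
Let $\theta$ be an automorphism of a simple ring $S$. Assume that there are $a_i,b_i,c_j,d_j\in S$ such that
$$\sum_{i=1}^ka_i\theta(y)b_i=\sum_{j=1}^lc_jyd_j\qquad\text{for all }y\in S,$$
and that the right-hand side is nonzero for some $y$. Then $\theta$ is inner.
\end{lem}

\begin{proof}
Let $S'$ be the $S$-bimodule $S$ with the actions $u\cdot x\cdot v=\theta(u)xv$. Both $S$ and $S'$ are simple bimodules. Suppose that they are not isomorphic. The sub-bimodule of $(S')^k\oplus S^l$ generated by $((b_i),(d_j))$ is the sum of its isotypic components, so it contains $(0,(d_j))$. Hence there are finitely many $u_h,v_h\in S$ such that
$$\sum_h\theta(u_h)b_iv_h=0,\qquad\sum_hu_hd_jv_h=d_j\qquad\text{for all }i,j.$$
Replace $y$ by $yu_h$ in the given identity, multiply on the right by $v_h$, and sum over $h$. We get $\sum_jc_jyd_j=0$ for all $y$, a contradiction.

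So there is a bimodule isomorphism $\varphi\colon S\to S'$. With $w=\varphi(1)$ we have $\varphi(y)=wy=\theta(y)w$. Then $wS=S=Sw$, so $w$ is a unit and $\theta=\Ad(w)$.
\end{proof}

\begin{theor}\label{thm:gap}
For $\alpha\in G$, the following are equivalent:
\begin{enumerate}
\item $\alpha$ is rank-inner.
\item $\lim_n\delta_n(\alpha)=0$.
\item $\delta_n(\alpha)<1/6$ for some $n$.
\end{enumerate}
\end{theor}

\begin{proof}
$(1)\Rightarrow(2)$. Let $\ol\alpha=\Ad(w)$. Given $\varepsilon>0$, take $n$ and $a\in A_n$ with $\rk(w-a)<\varepsilon$. For $x\in A_n^c$ we have $(\alpha(x)-x)w=(w-a)x-x(w-a)$, so $\delta_n(\alpha)\le2\varepsilon$.

$(2)\Rightarrow(3)$ is trivial.

$(3)\Rightarrow(1)$. Apply Lemma \ref{lem:compress} to $\{\alpha(x)-x:x\in A_n^c\}$. We obtain idempotents $e,f\in\ol A$ with $f\alpha(x)e=fxe$ for all $x\in A_n^c$. Moreover $fe\ne0$, since $\rk(1-fe)\le6\delta_n(\alpha)<1$. Let $(e_{ij})$ be matrix units for $A_n$. For $y\in A$, the element $\sum_ie_{i1}ye_{1i}$ lies in $A_n^c$, and so
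$$\sum_if\alpha(e_{i1})\,\ol\alpha(y)\,\alpha(e_{1i})e=\sum_ife_{i1}\,y\,e_{1i}e.$$
By continuity this holds for all $y\in\ol A$. For $y=1$ the right-hand side is $fe$. Since $\ol A$ is simple, Lemma \ref{lem:identity} shows that $\ol\alpha$ is inner.
\end{proof}

\begin{exem}\label{ex:strict}
Take blocks $A(m_k,m_{k+1})$ of size at least $2^{k+1}$, and in each of them a nonzero element $y_k$ with $y_k^2=0$. Then $\alpha=\bigotimes_k\Ad(1+y_k)$ is a special product. The $k$-th block contains an idempotent $x_k$ with $y_kx_k=y_k$ and $x_ky_k=0$, and then $\alpha(x_k)-x_k=y_k$. So $\alpha$ is outer by Lemma \ref{lem:inner}.

If each $y_k$ is a matrix of rank one in its block, then $\alpha$ is summable, and so $\alpha\in R\setminus I$. If instead we choose $\rk(y_k)\ge1/3$ for all $k$, then $\alpha\notin R$ by Theorem \ref{thm:gap}.
\end{exem}

\section{The description of the normal subgroups}\label{sec:main}

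We now state the main result and reduce its proof to two facts about special products. Put
$$G_0=\ker(\Det),\qquad R_0=R\cap G_0,\qquad I_0=[I,I]=\Ad(E_0).$$
Lemma \ref{lem:Det} gives $G=G_0R$ and
$$G/G_0\cong R/R_0\cong\Delta.$$
Let $Q=\bigcup_nd_n^{-1}\Z\subseteq\Q$. Sending $u\in A_n^\times$ to $\det_{A_n}(u)\otimes d_n^{-1}$ identifies $A^\times/E_0$ with $K^\times\otimes_\Z Q$, and a scalar $\lambda$ goes to $\lambda\otimes1$. As $I\cong A^\times/K^\times$, we get
$$I/I_0\cong K^\times\otimes_\Z(Q/\Z).$$

\begin{theor}\label{thm:main}
Let $A$ be a unital locally matrix algebra of countably infinite dimension over a field $K$. A nontrivial subgroup $N$ of $G=\Aut(A)$ is normal if and only if it satisfies one of the following mutually exclusive conditions:
\begin{enumerate}
\item $I_0\subseteq N\subseteq I$.
\item $R_0\subseteq N\subseteq R$.
\item $G_0\subseteq N\subseteq G$.
\end{enumerate}
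\end{theor}

The strategy is modelled on the classical case of the infinite symmetric group \cite{SU}. We first write the automorphisms we want to reach in terms of automorphisms that act independently on finite blocks. We then produce the latter from a given automorphism by taking commutators. The two steps are the following propositions, whose proofs are given in Section \ref{sec:proofs}.

\begin{prop}\label{prop:decomp}
Every element of $G_0$ is the composition of two special products. Every element of $R_0$ is the composition of two summable special products.
\end{prop}

\begin{prop}\label{prop:generate}
Let $\alpha\in G$.
\begin{enumerate}
\item If $\alpha\notin I$, then the normal closure of $\alpha$ in $G$ contains all summable special products.
\item If $\alpha\notin R$, then every special product is a composition of at most $3\cdot10^5$ conjugates of $\alpha$ and $\alpha^{-1}$.
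\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The three conditions are mutually exclusive, because $R_0\not\subseteq I$ and $G_0\not\subseteq R$ by Example \ref{ex:strict}.

The subgroups in (3) are the groups $\Det^{-1}(H)$, for $H$ a subgroup of $\Delta$, and those in (2) are their intersections with $R$. All of these are normal. For $\alpha\in G$ and $u\in A^\times$, the unit $\alpha(u)$ is conjugate to $u$ in $A^\times$. Hence $G$ acts trivially on $I/I_0$, and the subgroups in (1) are normal too.

Conversely, let $N\ne1$ be normal in $G$. If $N\not\subseteq R$, then $G_0\subseteq N$ by Propositions \ref{prop:decomp} and \ref{prop:generate}(2). If $N\subseteq R$ and $N\not\subseteq I$, then $R_0\subseteq N$ by Propositions \ref{prop:decomp} and \ref{prop:generate}(1).

Finally, suppose that $N\subseteq I$. For all large $m$, the preimage of $N$ in $A^\times$ meets $A_m^\times$ in a noncentral normal subgroup. For $d\ge3$, a noncentral normal subgroup of $GL_d(K)$ contains $SL_d(K)$. Thus $I_0\subseteq N$.
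\end{proof}

\begin{corol}\label{cor:simple}
The group $\Out(A)=G/I$ is not simple, whereas $G/R$ is simple. More precisely, given $\alpha\in G\setminus R$, every element of $G/R$ is a product of at most $10^6$ conjugates of the classes of $\alpha$ and $\alpha^{-1}$.
\end{corol}

\begin{proof}
We have $I\ne R\ne G$ by Example \ref{ex:strict}. Since $G=G_0R$, the remaining assertions follow from Propositions \ref{prop:decomp} and \ref{prop:generate}(2).
\end{proof}

\begin{exems}
(1) Let $K$ be algebraically closed, or let $K=\mathbb F_2$. Then $\Delta$ and $I/I_0$ are trivial for every $A$. So the normal subgroups of $G$ are $1$, $I$, $R$ and $G$.

(2) Let $K=\mathbb R$ and let $A$ have Steinitz number $2\cdot3^\infty$. Both $\Delta$ and $I/I_0$ have order $2$. So $G$ has exactly seven normal subgroups, namely $1$, $I_0$, $I$, $R_0$, $R$, $G_0$ and $G$.

(3) Let $K=\Q$ and $A=\bigotimes_pM_p(\Q)$, where $p$ runs over all primes. Then $\Delta=\prod_p\Q^\times/(\Q^\times)^p$ has the cardinality of the continuum, while $\Det(I)$ is countable. So $\Out(A)$ has an uncountable abelian quotient.
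\end{exems}

\section{Factorization and generation}\label{sec:proofs}

This section contains the proofs of Propositions \ref{prop:decomp} and \ref{prop:generate}. The first subsection treats the factorization. The second consists of estimates for finite matrices, which are applied in the last two subsections to all blocks at once.

\subsection{Factorization into two special products}

The factorization resembles the two-layer block decompositions of quantum cellular automata \cite{SW}. Here the blocks are allowed to grow, and we must control determinants and ranks. The determinants are handled by the next lemma.

\begin{lem}\label{lem:correct}
Let $n<n'$ and $\varepsilon>0$. Let $c$ be a unit of $A_n^c$ such that $D_p(c)=1$ for every $p\in\Pi$ dividing $d_{n'}/d_n$. Then there is a unit $z$ of $A_{n'}^c$ with $\rk(z-1)<\varepsilon$ and $cz\in E_n$.
\end{lem}

\begin{proof}
Take $l\ge n'$ with $c\in A(n,l)$, and let $\lambda$ be the determinant of $c$ in this algebra. Write $r=d_{n'}/d_n=r_1r_2$, where $r_1$ is the product of the $q_p$ for the primes $p\in\Pi$ dividing $r$. By \eqref{eq:clean}, every prime factor $p$ of $r_2$ has $e_p=\infty$. By \eqref{eq:Dp}, the scalar $\lambda$ is a $q_p$-th power for each prime $p$ dividing $r_1$, and hence it is an $r_1$-th power.

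Choose $m\ge l$ such that $r_2\mid d_m/d_l$ and $d_{n'}/d_m<\varepsilon$. The determinant of $c$ in $A(n,m)$ is $\lambda^{d_m/d_l}$, which equals $\mu^r$ for some $\mu\in K^\times$. The element $z=\diag(\mu^{-1},1,\dots,1)$ of $A(n',m)$ has determinant $\mu^{-r}$ in $A(n,m)$, so it is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decomp}]
Let $\alpha\in G_0$. If $\alpha\in R_0$, fix also $w\in\ol A^\times$ with $\ol\alpha=\Ad(w)$. We construct integers $0=n_0<n_1<\cdots$ and units $u_0=1,u_1,u_2,\dots$ of $A$ such that, with $P_k=A_{n_k}$, the following hold for $k\ge1$:
\begin{enumerate}
\item[(a)] $P_{k-1}\subseteq\alpha(P_k)$.
\item[(b)] $u_k$ implements $\alpha$ on $P_k$.
\item[(c)] $c_k:=u_{k-1}^{-1}u_k$ lies in $SL(n_{k-1},n_{k+1})$.
\item[(d)] If $k\ge2$, then $v_k:=u_ku_{k-1}^{-1}$ lies in $SL(n_{k-2},n_{k+1})$.
\item[(e)] If $\alpha\in R_0$, then $\rk(u_k-w)<2^{-k}$.
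\end{enumerate}

Start with $n_1=1$. Suppose that $n_1,\dots,n_k$ and $u_0,\dots,u_{k-1}$ have been chosen, and let $u$ implement $\alpha$ on $P_k$. If $\alpha\in R_0$, then $u^{-1}w$ commutes with $P_k$, so by Lemma \ref{lem:approx} we may assume that $\rk(u-w)<2^{-k-1}$.

The unit $c=u_{k-1}^{-1}u$ commutes with $P_{k-1}$. Let $p\in\Pi$ divide $d_{n_k}$. Then $D_p(u)=1$ because $\Det(\alpha)=1$, and $D_p(u_{k-1})=1$ because $u_{k-1}=c_1\cdots c_{k-1}\in E_0$. Thus Lemma \ref{lem:correct} provides a unit $z\in P_k^c$ with $\rk(z-1)<2^{-k-1}$ and $cz\in E_{n_{k-1}}$. Put $u_k=uz$. Then (b) and (e) hold, and $c_k\in E_{n_{k-1}}$.

The element $v_k=u_{k-1}c_ku_{k-1}^{-1}$ is a product of commutators of units that centralize $u_{k-1}P_{k-1}u_{k-1}^{-1}=\alpha(P_{k-1})$. For $k\ge2$ this algebra contains $P_{k-2}$ by (a), so $v_k\in E_{n_{k-2}}$. Now any sufficiently large $n_{k+1}$ gives (c), (d), and (a) for $k+1$. This completes the construction.

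For $j\ge1$ set $g_j=u_{3j-3}^{-1}u_{3j-1}=c_{3j-2}c_{3j-1}$. By (c) and (d),
$$g_j\in SL(n_{3j-3},n_{3j}),\qquad v_{3j}\in SL(n_{3j-2},n_{3j+1}).$$
Hence $\beta=\bigotimes_j\Ad(v_{3j})$ and $\gamma=\bigotimes_j\Ad(g_j)$ are special products. Since $v_{3j}u_{3j-3}g_j=u_{3j}$, induction on $j$ gives
$$v_{3j}\cdots v_6v_3\,g_1g_2\cdots g_j=u_{3j}.$$
So for $x\in A$ and large $j$ we have $\beta\gamma(x)=\Ad(u_{3j})(x)=\alpha(x)$. That is, $\alpha=\beta\gamma$.

Finally, $\rk(v_{3j}-1)=\rk(u_{3j}-u_{3j-1})$ and $\rk(g_j-1)=\rk(u_{3j-1}-u_{3j-3})$. If $\alpha\in R_0$, then (e) shows that $\beta$ and $\gamma$ are summable.
\end{proof}

\subsection{Two lemmas on matrices}

For finite fields, sharp estimates for normal generation in terms of rank are due to Liebeck and Shalev \cite{LS}. We need only crude estimates, but over all fields. In this subsection $\rank$ is the ordinary rank and $V=K^m$.

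\begin{lem}\label{lem:fourteen}
Let $g\in SL_m(K)$ and $r=\rank(g-1)$. Then $g$ is a product of $14$ matrices of the form $1+y$, with $y^2=0$ and $\rank(y)\le r$.
\end{lem}

\begin{proof}
Choose a subspace $V_1$ of dimension at most $2r$ which contains the image of $g-1$ and satisfies $V_1+\ker(g-1)=V$. It is invariant under $g$, and has a complement fixed pointwise by $g$. A square-zero endomorphism of $V_1$ has rank at most $r$. So we may replace $V$ by $V_1$ and disregard the rank condition.

By adding later rows to earlier ones, we can make all leading principal minors of $g$ nonzero. Gaussian elimination then expresses $g$ as a product of three unitriangular matrices and a diagonal matrix $h$ of determinant $1$.

A unipotent Jordan block is similar to
$$\Big(1+\sum_ie_{2i-1,2i}\Big)\Big(1+\sum_ie_{2i,2i+1}\Big).$$
So each unitriangular matrix requires two factors of the desired form. The matrix $h$ is a product of matrices $\diag(a_i,a_i^{-1})$ placed in positions $(i,i+1)$, and each of these is a product of four elementary $2\times2$ matrices. Treating all odd $i$ simultaneously, and then all even $i$, we see that $h$ requires eight factors.
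\end{proof}

\begin{lem}\label{lem:double}
Let $g\in GL_m(K)$, and assume that $r=\rank(g-1)$ satisfies $1\le r\le m/4$. If $y^2=0$ and $\rank(y)\le r/2$, then there are $a,b,c\in GL_m(K)$ such that
$$1+y=c\,[[g,a],b]\,c^{-1}.$$
\end{lem}

\begin{proof}
If $y=0$, take $b=1$. So we may assume that $r\ge2$. Observe that $\rank(g-\lambda)\ge r$ for all $\lambda\in K$, since for $\lambda\ne1$ this rank is at least $m-r$.

Let $U$ be a subspace which is maximal subject to $U\cap gU=0$, and put $T=U\oplus gU$. We claim that $\dim T\ge r$. This is clear if $\dim V/T\le1$, so assume that $\dim V/T\ge2$. By maximality, for each $v\notin T$ there is a scalar $\lambda_v$ with $gv-\lambda_vv\in T$. Considering sums of vectors that are independent modulo $T$, we find that $\lambda_v$ is a constant $\lambda$. As $V\setminus T$ spans $V$, we get $(g-\lambda)V\subseteq T$, and the claim follows.

Shrink $U$ to have dimension $s=\lceil r/2\rceil$. Since $4s\le m$, there is an endomorphism $y_0$ with image $U$ which vanishes on $U+gU+g^{-1}U$. All products of two of the elements $y_0$ and $gy_0g^{-1}$ are zero. Hence, with $a=1+y_0$,
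$$[g,a]=1+y_1,\qquad y_1=gy_0g^{-1}-y_0,\qquad y_1^2=0.$$
Since $U\cap gU=0$, the rank $t$ of $y_1$ satisfies $s\le t\le2s\le r+1$.

Write $V=V_1\oplus V_2\oplus V_3$, where $y_1$ maps $V_2$ isomorphically onto $V_1$ and vanishes on $V_1\oplus V_3$. Then $\dim V_2=t\ge r/2$ and $\dim V_3=m-2t\ge2r-2\ge r/2$. So there is an endomorphism $y_2$, of the same rank as $y$, which maps $V_3$ into $V_2$ and vanishes on $V_1\oplus V_2$. With $b=1+y_2$ we get $[1+y_1,b]=1+y_1y_2$. The matrices $y_1y_2$ and $y$ have square zero and the same rank, so they are similar.
\end{proof}

\subsection{Producing unipotent products}

The following lemma is the place where outerness is used.

\begin{lem}\label{lem:supply}
Let $\alpha\in G\setminus I$. For each $n\ge0$ there are a real number $s(n)>0$ and an integer $n^+>n$, with $d_{n^+}/d_n\ge1/s(n)$, having the following property. Suppose that $m_{k+1}\ge m_k^+$ for all $k\ge0$, and that $y_k\in A(m_k,m_{k+1})$ satisfy
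$$y_k^2=0,\qquad\rk(y_k)\le s(m_k).$$
Then $\bigotimes_k\Ad(1+y_k)$ is a composition of eight conjugates of $\alpha$ and $\alpha^{-1}$.

If $\alpha\notin R$, we may take $s(n)=1/2640$ for all $n$.
\end{lem}

\begin{proof}
Write $\delta(x)=\rk(\alpha(x)-x)$. Both $\delta(x+x')$ and $\delta(xx')$ are at most $\delta(x)+\delta(x')$.

Fix $n$, and choose $n'\ge n$ with $A_n\subseteq\alpha(A_{n'})$, so that $\alpha(A_{n'}^c)\subseteq A_n^c$. By Lemma \ref{lem:inner}, the number $\eta=\delta_{n'}(\alpha)$ is positive. Take $x\in A_{n'}^c$ with $\delta(x)\ge\eta/2$. It lies in some $A(n',m)$ of size at least $40$. In this algebra, write $1=e_1+\cdots+e_{10}$ as a sum of orthogonal idempotents with $\rk(e_i)\le1/8$.

The $90$ elements $e_ixe_j$ with $i\ne j$ have square zero and rank at most $1/8$. Each of the $10$ elements $e_ixe_i$ is a product of two elements with these properties, one in $e_iA(n',m)(1-e_i)$ and one in $(1-e_i)A(n',m)e_i$. Therefore there is $z_n\in A_{n'}^c$ such that
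$$z_n^2=0,\qquad\rk(z_n)\le1/8,\qquad\delta(z_n)\ge\eta/220.$$
Put $s(n)=\eta/440$. If $\alpha\notin R$, then $\eta\ge1/6$ by Theorem \ref{thm:gap}, and we put $s(n)=1/2640$ instead. Choose $n^+>n$ so that $z_n$ and $\alpha(z_n)$ lie in $A(n,n^+)$ and $d_{n^+}/d_n\ge1/s(n)$.

The unit $g_n=(1+\alpha(z_n))(1-z_n)$ of $A(n,n^+)$ satisfies $g_n-1=(\alpha(z_n)-z_n)(1-z_n)$. Hence
\begin{equation}\label{eq:size}
2s(n)\le\rk(g_n-1)=\delta(z_n)\le1/4.
\end{equation}

Now let $m_k$ and $y_k$ be as in the statement, and set $\gamma=\bigotimes_k\Ad(1+z_{m_k})$. Both $z_{m_k}$ and $\alpha(z_{m_k})$ lie in the $k$-th block. Evaluating on elements of $A$, we obtain $\alpha\gamma\alpha^{-1}=\bigotimes_k\Ad(1+\alpha(z_{m_k}))$, and so
$$[\alpha,\gamma]=\bigotimes_k\Ad(g_{m_k}).$$
By \eqref{eq:size} and Lemma \ref{lem:double}, the $k$-th block contains units $a_k,b_k,c_k$ with
$$1+y_k=c_k\,[[g_{m_k},a_k],b_k]\,c_k^{-1}.$$
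Let $\rho,\sigma,\tau$ be the products defined by $(a_k)$, $(b_k)$, $(c_k)$ respectively. Then
$$\bigotimes_k\Ad(1+y_k)=\tau\,[[[\alpha,\gamma],\rho],\sigma]\,\tau^{-1},$$
which is a composition of eight conjugates of $\alpha^{\pm1}$.
\end{proof}

\subsection{The regrouping argument}

We are ready to finish the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Proposition \ref{prop:generate}]
Let $s(n)$ and $n^+$ be given by Lemma \ref{lem:supply}. Let $\beta=\bigotimes_k\Ad(g_k)$ be a special product, with $g_k\in SL(n_k,n_{k+1})$. Adding a trivial factor if necessary, we may assume that $n_0=0$. For any subsequence $0=m_0<m_1<\cdots$ of $(n_k)$ we have $\beta=\bigotimes_j\Ad(h_j)$, where
$$h_j=\prod_{m_j\le n_k<m_{j+1}}g_k\in SL(m_j,m_{j+1}).$$

(1) Assume that $\beta$ is summable, and let $N$ be the normal closure of $\alpha$. Choose the subsequence inductively so that
$$m_{j+1}\ge m_j^+\qquad\text{and}\qquad\sum_{n_k\ge m_{j+1}}\rk(g_k-1)\le s(m_j).$$
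For $j\ge1$ we then have $\rk(h_j-1)\le s(m_{j-1})$. Regard $h_j$ as an element of the larger group $SL(m_{j-1},m_{j+1})$. By Lemma \ref{lem:fourteen}, it is a product of $14$ elements $1+y$ of $A(m_{j-1},m_{j+1})$ with $y^2=0$ and $\rk(y)\le s(m_{j-1})$. Applying Lemma \ref{lem:supply} to the sequences $m_0<m_2<\cdots$ and $m_1<m_3<\cdots$, we conclude that
$$\bigotimes_{j\text{ odd}}\Ad(h_j)\in N\qquad\text{and}\qquad\bigotimes_{j\ge2\text{ even}}\Ad(h_j)\in N.$$

It remains to consider $h_0$. It is a product of transvections $1+y$ of $A_{m_1}$, and these satisfy $\rk(y)=1/d_{m_1}\le s(0)$. Lemma \ref{lem:supply}, applied with all factors but the first one trivial, shows that $\Ad(h_0)\in N$. Thus $\beta\in N$.

(2) Here $s=s(n)=1/2640$. Choose the subsequence so that $m_{j+1}\ge m_j^+$. Then each block has size $d\ge1/s$, and so $\lfloor sd\rfloor\ge sd/2$. A square-zero matrix $y$ of size $d$ has ordinary rank at most $d/2$. Hence it is a sum of $2640$ matrices $y_i$, possibly zero, of ordinary rank at most $\lfloor sd\rfloor$ and with $y_iy_{i'}=0$ for all $i,i'$. In particular $1+y=\prod_i(1+y_i)$.

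By Lemma \ref{lem:fourteen}, each $h_j$ is therefore a product of $14\cdot2640$ elements $1+y$ of its block, with $y^2=0$ and $\rk(y)\le s$. By Lemma \ref{lem:supply}, the automorphism $\beta$ is a composition of $8\cdot14\cdot2640<3\cdot10^5$ conjugates of $\alpha^{\pm1}$.
\end{proof}

\section{Automorphisms of the continuous factor}\label{sec:factor}

Let $\Out(\ol A)$ be the group of $K$-algebra automorphisms of $\ol A$ modulo the inner ones. The map $\alpha\mapsto\ol\alpha$ induces an injective homomorphism $G/R\to\Out(\ol A)$. In this section we show that it is onto. The argument is a back-and-forth construction of the kind used in the uniqueness theorems of \cite{Halperin} and \cite{AC}.

\begin{lem}\label{lem:move}
Let $C$ be the image of $A$ under an automorphism of $\ol A$. Let $F\subseteq F'$ be matrix subalgebras of $\ol A$ such that $F\subseteq C$ and $F'\cong A_n$ for some $n$. Given $\varepsilon>0$, there is $w\in\ol A^\times$, commuting with $F$, such that $\rk(w-1)<\varepsilon$ and $wF'w^{-1}\subseteq C$.
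\end{lem}

\begin{proof}
As automorphisms of $\ol A$ are isometries, we may assume that $C=A$. Take an embedding $\varphi\colon F'\to A$. By the Skolem--Noether Theorem, we may assume that $\varphi$ is the identity on $F$.

Let $(f_{ij})$ be matrix units for $F'$. The idempotents $f_{11}$ and $\varphi(f_{11})$ both have rank $1/d_n$, so they are equivalent in $\ol A$. Let $a\in\varphi(f_{11})\ol Af_{11}$ give an equivalence. Then $t=\sum_i\varphi(f_{i1})af_{1i}$ is a unit, and $\varphi=\Ad(t)$ on $F'$. In particular $t$ commutes with $F$. Take $t_0\in A^\times$ as in Lemma \ref{lem:approx} and put $w=t_0^{-1}t$. Then $\rk(w-1)<\varepsilon$, and $wF'w^{-1}=t_0^{-1}\varphi(F')t_0\subseteq A$.
\end{proof}

\begin{theor}\label{thm:factor}
For every field $K$, the natural map $G/R\to\Out(\ol A)$ is an isomorphism. Consequently, the group of outer $K$-automorphisms of the continuous factor over $K$ is simple. Given a nontrivial element $\theta$ of this group, every element is a product of at most $10^6$ conjugates of $\theta$ and $\theta^{-1}$.
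\end{theor}

\begin{proof}
Let $\theta$ be an automorphism of $\ol A$, and put $B=\theta(A)$. We construct matrix subalgebras $K=F_0\subseteq F_1\subseteq\cdots$ and units $W_0=1$, $W_{k+1}=w_kW_k$ of $\ol A$ such that
$$F_k\subseteq A\cap W_kBW_k^{-1},\qquad\rk(w_k-1)<2^{-k},$$
and such that $w_k$ commutes with $F_k$. Suppose that $F_k$ and $W_k$ have been defined.

If $k$ is even, choose $n\ge k$ with $F_k\subseteq A_n$, and put $F_{k+1}=A_n$. Apply Lemma \ref{lem:move} to $F_k\subseteq F_{k+1}$, with $C=W_kBW_k^{-1}$ and $\varepsilon=2^{-k}$. Let $w_k$ be the inverse of the resulting unit.

If $k$ is odd, choose $n\ge k$ such that $F'=W_k\theta(A_n)W_k^{-1}$ contains $F_k$. Apply Lemma \ref{lem:move} to $F_k\subseteq F'$, with $C=A$ and $\varepsilon=2^{-k}$. Let $w_k$ be the resulting unit, and put $F_{k+1}=w_kF'w_k^{-1}$.

In both cases the required conditions hold. The sequence $(W_k)$ converges to a unit $W$, and $WW_k^{-1}$ commutes with $F_k$. Hence $W^{-1}F_kW=W_k^{-1}F_kW_k\subseteq B$. The even steps give $\bigcup_kF_k=A$, and the odd steps give $\bigcup_kW^{-1}F_kW=B$. Thus $WBW^{-1}=A$.

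It follows that $\Ad(W)\circ\theta$ restricts to some $\alpha\in G$, and by continuity it equals $\ol\alpha$. This proves surjectivity. The remaining assertions follow from Corollary \ref{cor:simple}.
\end{proof}

\end{document}
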